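\documentclass[12pt]{iopart}
\begin{document}

\title{The 1/e-rule - an exact law for the breakdown of the shear modulus by interacting relaxation centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to Buchenau's mean-field 1/3-rule, interacting double wells destroy the rigidity of a glass when independent ones would have relaxed only a third of the shear modulus $G$. Here the interacting Gilroy-Phillips model is treated without a mean-field approximation. For any elastic interaction, including the full three-dimensional one, and at any temperature, the relaxed modulus is exactly $G(1-F)$, where $F$ is the relaxation strength counted with the bare asymmetries. The strength $F_0$ counted with the actual asymmetries is smaller. At the breakdown it tends to 1 for weak coupling and is at most 0.62 for strong coupling.

For strong coupling through one shear component, with a non-negative kernel of any range, the modulus is found in closed form as a function of the barrier height. With equal coupling constants it is a Lambert function and vanishes at $F_0=1/{\rm e}$. Any spread of the couplings lowers this threshold, and those of isotropic shear dipoles give 0.332. The mean-field formula is correct to second order, but its exponent 2/3 at the Maxwell barrier becomes 1/2.
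\end{abstract}

\maketitle

\section{Introduction}

Mechanical relaxation in glasses is commonly ascribed to jumps in asymmetric double-well potentials, the ADWP or Gilroy-Phillips model (Pollak and Pike 1972; Gilroy and Phillips 1981). Buchenau (2002, 2003) proposed that the elastic interaction of these centers turns their secondary relaxation into the $\alpha$-process. Let $f_0(V)$ be the barrier density of independent centers, $F_0(V)$ its integral up to $V$, and $G_V$ the modulus after all barriers below $V$ have relaxed. His mean-field result is
\begin{equation}\label{mf}
G_V/G=[1-3F_0(V)]^{1/3}.
\end{equation}
The modulus vanishes at the Maxwell barrier $V_M$ with $F_0(V_M)=1/3$, which is the 1/3-rule. A second mean-field scheme, formulated for the compliance, puts the threshold at 1 instead (Buchenau 2004). The choice between the two was made by comparison with data. Later work turned to irreversible Eshelby transitions (Buchenau 2018) and to the spectrum of local excitations (see Pica Ciamarra \etal 2026). To our knowledge, eq. (\ref{mf}) has not been checked against an exact solution for interacting centers.

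This paper supplies such a solution. Section 2 defines the model and Section 3 its disorder average. Section 4 derives a sum rule for the relaxed modulus, and Section 5 bounds the threshold for an arbitrary interaction. Section 6 solves the strongly coupled scalar model and obtains the 1/e-rule. Section 7 compares the resulting breakdown with eq. (\ref{mf}), and Section 8 concludes.

\section{ADWP model with interaction}

Consider a sample of volume $\Omega$ with finitely many elastic normal coordinates $w=(w_0,w_1,\dots)$, scaled such that the elastic energy is $|w|^2/2$. The first one, $w_0=(G\Omega)^{1/2}\epsilon$, is the macroscopic shear. A center has a type $\xi$, which specifies its position, its barrier $V$ and a bounded coupling vector $g\neq0$. Its asymmetry is $\Delta-g\cdot w$, and $g_0=\gamma/(G\Omega)^{1/2}$ contains the usual coupling constant $\gamma$.

The centers are Poisson distributed with a density $\nu({\rm d}\xi){\rm d}\Delta$ which is flat in $\Delta$; the measure $\nu$ is finite. Renaming the two wells reverses $\Delta$ and $g$. We may therefore take $\nu$ even in $g$ and list every center with $\Delta>0$, at the density $2\nu$. If $A$ is the finite set of centers in their upper well, the energy is
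\begin{equation}\label{H}
H=\frac{1}{2}|w|^2-h\cdot w+\sum_{i\in A}(\Delta_i-g_i\cdot w).
\end{equation}
The vector $h$ contains the applied stress and the frozen-in stress of the lower wells. A flat distribution has arbitrarily many frozen dipoles, so $h$ is taken to be broadly distributed. An overbar denotes the average over a ball $|h|<R$ with $R\to\infty$. Thermal averages are written $\langle\ \rangle$, and $\beta=1/k_BT$.

For given $A$, the vector $w$ is Gaussian with mean $h+g_A$ and variance $k_BT$, where $g_A=\sum_{i\in A}g_i$. Integrating it out leaves the energy $E_A-h\cdot g_A$, with
\begin{equation}\label{EA}
E_A=\sum_{i\in A}y_i-\sum_{i<j\in A}J_{ij},\qquad y_i=\Delta_i-\frac{1}{2}|g_i|^2,\qquad J_{ij}=g_i\cdot g_j .
\end{equation}
We define the matrix $D$ and the {\it bare} relaxation strength $F$ by
\begin{equation}
D=\int\nu({\rm d}\xi)\,gg^{\rm T},\qquad F=D_{00}.
\end{equation}
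The centers are distributed homogeneously, so $D$ does not mix $w_0$ with the other coordinates. All eigenvalues of $D$ are assumed to be below 1. In the following two examples this just means $F<1$.

The first is the {\it elastic model}. The coordinates are the sound waves of a periodic isotropic medium in three dimensions. The centers carry isotropically distributed traceless dipole tensors $\Gamma$, with $\gamma=\Gamma_{xy}$. A core of size $a$ is described by a form factor $\phi(p)$ at wavevector $p$, with $\phi^2\le1-p^2a^2$ for $pa<1$ and $\phi=0$ beyond. Then $J_{ij}$ is the elastic dipole interaction, which takes both signs. The eigenvalues of $D$ are $F\phi^2$ for transverse waves and at most $F\phi^2$ for longitudinal ones.

The second is the {\it scalar model}. Like the mean-field theory, it keeps only the shear component along $\epsilon$:
\begin{equation}\label{scalar}
J_{ij}=\frac{\gamma_i\gamma_j}{G}K(x_i-x_j),\qquad K\ge0,\qquad\int K\,{\rm d}x=1.
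\end{equation}
The kernel may be any such function with finitely many Fourier coefficients, all non-negative, in any dimension. The choice $K=1/\Omega$ gives the infinite-range model.

Two observables are needed. As in the mean-field theory, the Debye relaxation is replaced by a step: the fast centers, with barriers below $V$, equilibrate, while the slow ones stay in the wells they occupied in equilibrium. This presupposes a barrier distribution which is broad compared with $k_BT$ and $J_{ij}$. Linear response then gives
\begin{equation}\label{GV}
G/G_V=\beta\,\overline{\langle{\rm Var}(w_0\,|\,{\rm slow\ centers})\rangle}.
\end{equation}
When all centers are fast, we write $G_r$ for this modulus.

The second observable is the Gilroy-Phillips strength
\begin{equation}\label{F0}
F_0(V)=\overline{\sum_{V_i<V}\left\langle\frac{g_{i0}^2}{4k_BT\cosh^2(\beta\Delta_i^*/2)}\right\rangle}.
\end{equation}
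Here $\Delta_i^*$ is the {\it actual} asymmetry, the energy needed to flip center $i$ while all others stay in their wells. This is the strength seen at short times, when the centers jump one by one. We write $f_0={\rm d}F_0/{\rm d}V$, and $F_0$ without argument for the total. As in eq. (\ref{mf}), the ensemble ends at a highest barrier, which is called $V_M$ when $G_r$ reaches zero.

\section{The disorder average}

Summing over the wells replaces the last term of eq. (\ref{H}) by $-\Psi(w)$, with the convex function
\[
\Psi(w)=k_BT\sum_i\ln\left[1+{\rm e}^{\beta(g_i\cdot w-\Delta_i)}\right].
\]
The Poisson sum $\Psi(Rw)$ has mean $R^2w\cdot Dw/2+O(1)$ and variance $O(R^3)$. By the Chebyshev inequality and the Borel-Cantelli lemma, $\Psi(Rw)/R^2$ converges almost surely along $R=1,4,9,\dots$ for a countable dense set of $w$. Convex functions which converge on a dense set converge locally uniformly, and so do their gradients if the limit is smooth (Rockafellar 1970, Theorems 10.8 and 24.5). This also covers the remaining values of $R$. Hence, almost surely and for every $T\ge0$,
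\begin{equation}\label{lln}
\Psi(w)=\frac{1}{2}w\cdot Dw+o(|w|^2),\qquad\nabla\Psi(w)=Dw+o(|w|).
\end{equation}
In particular, the partition function and the ground state exist.

Now move the origin of $w$ to a point $v$. The centers with $\Delta_i<g_i\cdot v$ exchange their wells. Let $m(v)$ be the sum of their $g_i$, which is $\nabla\Psi(v)$ at $T=0$. Eq. (\ref{H}) keeps its form, with a new list of centers $\Pi_v$ in place of the old list $\Pi$, and with $h-v+m(v)$ in place of $h$. Since the density is flat, $\Pi_v$ has the same law as $\Pi$. The shifts are ergodic, because those along a generic direction are mixing.

Call a list stable if $E_A\ge0$ for all $A$, and let $S$ be 1 for stable lists and 0 otherwise. The point $v$ is a ground state at the stress $h$ exactly when $\Pi_v$ is stable and $h=v-m(v)$. This map is piecewise a translation, and the ground state is unique for almost every $h$. So any $Y\ge0$ which does not depend on the choice of origin obeys
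\begin{equation}\label{change}
\int{\rm d}h\,Y(\Pi,h)=\int{\rm d}v\,S(\Pi_v)\,Y(\Pi_v,0),
\end{equation}
over corresponding domains. By eq. (\ref{lln}), a large ball $|h|<R$ corresponds to a region between the ellipsoids $|(1-D)v|<(1\pm\delta)R$, for any $\delta>0$. The average of a non-negative ergodic field over growing ellipsoids tends to its expectation (Wiener 1939). With ${\rm E}$ denoting the Poisson expectation, we obtain almost surely
\begin{equation}\label{avg}
\overline{Y}=\frac{{\rm E}[S\,Y(\Pi,0)]}{{\rm E}[S]},\qquad{\rm E}[S]=\det(1-D)>0,
\end{equation}
where the second equation is the case $Y=1$. For one coordinate and equal couplings, it is equivalent to a formula of Vysotsky (2008).

Thus the disorder average is the Poisson average conditioned on stability. Being an average over large balls, it does not change if $h$ is displaced by a fixed vector.

We also need the Mecke formula (Last and Penrose 2018): the expected sum over the points of a Poisson process equals the integral, over its density, of the expectation with one point added, and likewise for $k$ points. At $T>0$, the same holds for the overbar. For a property $Y_i\ge0$ of center $i$ which does not depend on the origin,
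\begin{equation}\label{mecke}
\overline{\sum_iY_i}=\int\nu({\rm d}\xi)\int_{-\infty}^\infty{\rm d}\Delta\ \overline{Y(\xi,\Delta)},
\end{equation}
where on the right the center $(\xi,\Delta)$ is added to the sample.

To prove this, let $P_h(w)$ be the Gibbs density of $w$. Eq. (\ref{change}) and the equal law of all $\Pi_v$ give
\[
{\rm E}\int{\rm d}h\,P_h(0)X(0)={\rm E}[S]\;\overline{\langle X(w)\rangle}
\]
for any observable $X(w)\ge0$ which transforms with the origin. Take $X=\sum Y_i$ and apply the Mecke formula on the left. Half of the added centers can be renamed to have $\Delta<0$, at the price of a shift of $h$ which the integral absorbs. The added center multiplies $P_h(w)$ by
\[
\lambda(w)=\frac{1+{\rm e}^{\beta(g\cdot w-\Delta)}}{\langle1+{\rm e}^{\beta(g\cdot w-\Delta)}\rangle}.
\]
Now read the identity in the other direction, with $X(w)=\int{\rm d}\Delta\,\lambda(w)Y(\xi,\Delta)$. Since $\langle\lambda\rangle=1$, eq. (\ref{mecke}) follows.

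\section{The sum rule}

Let $-\Phi(h)$ be the free energy. The function $\Phi$ is convex, with gradient $\langle w\rangle$ and Hessian $\beta\,{\rm Cov}(w)$. By eq. (\ref{lln}) and Laplace's method, $\Phi(Rh)/R^2$ tends to $h\cdot(1-D)^{-1}h/2$. The gradients converge as well, so
\[
\langle w\rangle=(1-D)^{-1}h+o(|h|).
\]
By Gauss's theorem, the average of the Hessian over a ball depends only on $\langle w\rangle$ at its surface. Therefore
\begin{equation}\label{cov}
\beta\,\overline{{\rm Cov}(w)}=(1-D)^{-1}.
\end{equation}
The argument also holds at $T=0$, where the Hessian contains $\delta$-functions. The $00$ component reads
\begin{equation}\label{sum}
G_r=G(1-F).
\end{equation}

This is the sum rule. It holds for every temperature, sample size and coupling strength, whatever the signs of the $J_{ij}$. Its origin is similar to that of the statistical tilt symmetry of pinned interfaces (Schulz \etal 1988).

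Counted with their bare asymmetries, the centers destroy the rigidity at $F=1$, as in the compliance scheme of Buchenau (2004). Any reduction of the threshold must therefore come from the difference between $F$ and $F_0$.

\section{Weak and strong coupling}

Insert eq. (\ref{F0}) into eq. (\ref{mecke}). For the added center, put $y=\Delta-|g|^2/2$, $z=g\cdot g_A$ and $x=\beta(z-y)/2$. The center multiplies the weight of the state $A$ of the others by $2{\rm e}^x\cosh x$. The factor ${\rm e}^x$ amounts to a displacement of $h$ by $g/2$, so
\begin{equation}\label{q}
F_0(V)=\int_{\rm fast}\nu({\rm d}\xi)\,g_0^2\,q(\xi),\qquad
q=\overline{Q},\qquad
Q=\frac{\beta}{4}\int{\rm d}y\,\frac{\langle1/\cosh x\rangle}{\langle\cosh x\rangle}.
\end{equation}

Define $\kappa\ge0$ by ${\rm e}^{2\kappa}=\langle{\rm e}^{\beta z/2}\rangle\langle{\rm e}^{-\beta z/2}\rangle$. Then $\langle\cosh x\rangle={\rm e}^\kappa\cosh[\beta(z_0-y)/2]$ with some constant $z_0$. Jensen's inequality $\langle1/\cosh x\rangle\ge1/\langle\cosh x\rangle$ bounds $Q$ from below, and the Schwarz inequality for the $y$-integral bounds it from above:
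\begin{equation}\label{Qb}
{\rm e}^{-2\kappa}\le Q\le{\rm e}^{-\kappa}.
\end{equation}
The exponent is a second difference of the free energy,
\[
2\kappa=\beta^2\int_{-1/2}^{1/2}\left(\frac{1}{2}-|s|\right){\rm Var}_{h+sg}(z)\,{\rm d}s .
\]
Its average follows from eq. (\ref{cov}), because $\beta\,{\rm Cov}(g_A)=\beta\,{\rm Cov}(w)-1$. A second use of Jensen's inequality gives
\begin{equation}\label{weak}
{\rm e}^{-\theta}\le q\le1,\qquad\theta=2\overline\kappa=\frac{g\cdot D(1-D)^{-1}g}{4k_BT}.
\end{equation}

In the elastic model, the contribution of $w_0$ to $\theta$ vanishes for $\Omega\to\infty$ at fixed $F<1$. Each wavevector contributes at most ${\rm tr}\,\Gamma^2\,\phi^4/[4k_BTG\Omega(1-\phi^2)]$. The sum converges in three dimensions, and for a large sample
\begin{equation}
\theta\le\frac{{\rm tr}\,\Gamma^2}{8\pi^2Ga^3k_BT},
\end{equation}
uniformly up to the breakdown. So the threshold value of $F_0$ tends to 1 when the coupling is weak. A factor of three requires interaction energies of at least the order of $k_BT$.

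We turn to strong coupling, $T\to0$ at fixed $\nu$. Then $\kappa$ tends to zero if the ground state is the same at $h\pm g/2$, and to infinity otherwise. After a displacement of $h$, eq. (\ref{Qb}) gives $q=\overline{I(\xi)}$, where
\begin{equation}\label{I}
I(\xi)=1\ \ {\rm if}\ \ E_A\ge g\cdot g_A\ \ \mbox{for all}\ A,\qquad I(\xi)=0\ \ {\rm otherwise}.
\end{equation}
In words, a center can be symmetric only if its jump drags no other center along. By eq. (\ref{EA}), adding a center with $I=1$ and $y\ge0$ to a stable list leaves it stable.

An upper bound on $q$ follows from pair stability, an idea due to Efros and Shklovskii (1975). Let $N_\xi$ be the number of centers with $y_j<g\cdot g_j$. Then $I(\xi)=1$ implies $N_\xi=0$. A stable list with $N_\xi=1$ is obtained from one with $I(\xi)=I(\xi')=1$ by adding a center $\xi'$ with $0<y'<g\cdot g'$. The Mecke formula therefore gives
\[
1-q(\xi)\ge{\rm Prob}(N_\xi=1)\ge2\int\nu({\rm d}\xi')\,(g\cdot g')_+\,\overline{I(\xi)I(\xi')},
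\]
where $(\ )_+$ is the positive part.

Multiply by $g_0^2$ and integrate over $\nu$. By symmetry, $g_0^2$ on the right can be replaced by $(g_0^2+g_0'^2)/2\ge|g_0g_0'|$. Keep only the pairs with equal signs of $g_0$ and $g_0'$, and use $(g\cdot g')_+\ge g\cdot g'$. This yields
\[
F-F_0\ge2\sum_\pm\overline{\left|\int_{\pm g_0>0}\nu({\rm d}\xi)\,I\,g_0\,g\right|^2}\ge4\left(\frac{F_0}{2}\right)^2,
\]
where the last step keeps the component $0$ and uses Jensen's inequality. With eq. (\ref{sum}),
\begin{equation}\label{golden}
G_r/G\le1-F_0-F_0^2 .
\end{equation}
For every interaction, strongly coupled centers thus lose their rigidity at or below $F_0=(\sqrt5-1)/2\approx0.62$.

A lower bound comes from a shift of the energies. Let $b(\xi)\ge0$ be bounded, and require $E_A\ge\sum_{j\in A}b_j$ for all $A$. The single centers must then have $y_j\ge b_j$ instead of $y_j\ge0$, which costs a Poisson factor $\exp(-2\int\nu b)$. Given this, the $y_j-b_j$ have the same law as the $y_j$ had before, and they must satisfy the same stability conditions. Hence
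\begin{equation}\label{shift}
{\rm Prob}\Big(E_A\ge\sum_{j\in A}b_j\ \mbox{for all}\ A\ \Big|\ {\rm stable}\Big)=\exp\left(-2\int\nu({\rm d}\xi)\,b\right).
\end{equation}
The choice $b(\xi')=(g\cdot g')_+$ gives
\begin{equation}\label{Lambda}
q(\xi)\ge{\rm e}^{-\Lambda(\xi)},\qquad\Lambda(\xi)=\int\nu({\rm d}\xi')\,|g\cdot g'|.
\end{equation}

\section{The 1/e-rule}

The strength missing from $F_0$ reappears in cooperative jumps. At $T=0$, the space of $h$ is divided into cells within which no center jumps. Across a face of a cell, a finite cluster $A$ jumps and $w$ changes by $g_A$. Since the $\Delta_i$ are continuously distributed, almost surely only two states are degenerate in the interior of a face. At low temperature they contribute $g_{A0}^2\delta(E_A)$ to $\beta\,{\rm Var}(w_0)$.

Split $\beta\,{\rm Var}(w_0)$ into the conditional variance of eq. (\ref{GV}) and the variance of the conditional mean. Both are non-negative. A face contributes to the first part if all centers of $A$ are fast, and to the second otherwise. The purely elastic term 1 belongs to the first part.

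Integrate both parts over a fixed ball of $h$ and average with eq. (\ref{avg}). By Fatou's lemma, the lower limit of each part for $T\to0$ is at least its value at $T=0$. But the two parts add up to $1/(1-F)$ at every $T$, including $T=0$. So each converges to its value at $T=0$, and for any interaction
\begin{equation}\label{clusters}
\frac{G}{G_V}=1+\frac{1}{2}\,\overline{\sum_{A\ {\rm fast}}g_{A0}^2\,\delta(E_A)} .
\end{equation}
Here $\delta(E_A)$ is the density at $E_A=0^+$, and the factor 1/2 appears because each face bounds two cells.

In the scalar model this sum can be evaluated. The centers form two classes, $\gamma>0$ and $\gamma<0$, with $J_{ij}\ge0$ within a class and $J_{ij}\le0$ between the classes. The energy of a mixed cluster is at least the sum of the energies of its two parts. Thus the classes are stable independently of each other, and a face belongs to a cluster of one class. We count the positive class only and drop the factor 1/2.

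Apply the Mecke formula to the $k$ members of $A$. With $E_A=0$, stability requires
\[
E_B\ge0,\qquad E_B+E_C-g_B\cdot g_C\ge0,
\]
for all subsets $B$ of $A$ and all sets $C$ of other centers. For $C$ in the positive class, the second condition is strongest for $B=A$, because $E_B\ge E_A$ and $g_B\cdot g_C\le g_A\cdot g_C$. The negative class only has to be stable by itself. By eq. (\ref{shift}), with $b(\xi')=(g_A\cdot g')_+$, the other centers therefore supply the factor $\exp(-\sum_{i\in A}\Lambda_i)$. For $k=1$ this shows that eq. (\ref{Lambda}) is an equality.

The first condition confines $y_1,\dots,y_k$ to the polytope
\[
\sum_{i\in B}y_i\ge\sum_{i<j\in B}J_{ij}\quad\mbox{for all}\ B\subset A,\quad\mbox{with equality for}\ B=A .
\]
This is a graphical zonotope: the set of points obtained by dividing each $J_{ij}$ arbitrarily between $y_i$ and $y_j$. Its volume in the measure $\delta(E_A)\prod{\rm d}y_i$ is the sum, over all spanning trees of $A$, of the product of the $J_{ij}$ on the bonds (Postnikov 2009). For integer $J_{ij}$ this is the number of spanning trees of a multigraph, and the general case follows by scaling and continuity.

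Now integrate over the positions. Each bond of a tree gives $\int K=1$, so the kernel drops out. The last position gives $\Omega$, which cancels the $1/\Omega$ in $g_{A0}^2$. By Cayley's formula, the tree sum of the products $\gamma_i\gamma_j$ is $(\prod\gamma_i)(\sum\gamma_i)^{k-2}$.

Let $n_V({\rm d}\gamma)$ be the density of actually symmetric centers with $|\gamma|$ in ${\rm d}\gamma$ and barriers below $V$, per unit volume and energy. It is the bare density times ${\rm e}^{-\Lambda}$. Eq. (\ref{clusters}) becomes
\begin{equation}\label{series}
\frac{G}{G_V}=\sum_{k=0}^\infty\frac{1}{k!}\int\Big(\sum_{i=1}^k\gamma_i\Big)^k\prod_{i=1}^k\frac{\gamma_i\,n_V({\rm d}\gamma_i)}{G}.
\end{equation}
The term of order $k$ is $(1/k!)\,{\rm d}^kL^k/{\rm d}r^k$ at $r=0$, where
\[
L(r)=\frac{1}{G}\int n_V({\rm d}\gamma)\,\gamma\,{\rm e}^{\gamma r}.
\]
Lagrange's inversion theorem sums the series:
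\begin{equation}\label{solution}
G_V/G=1-L'(r),\qquad r\ \mbox{the smallest positive root of}\ r=L(r).
\end{equation}

To check convergence, write $[\ ]$ for the average over the bare couplings. Then $\Lambda=|\gamma|r_1$ with $r_1=F\,[\,|\gamma|\,]/[\gamma^2]$. When all centers are fast, $L(r_1)=r_1$ and $L'(r_1)=F<1$. So the series converges in this case, and hence for every $V$. This also reproduces the sum rule, eq. (\ref{sum}), by a different calculation.

For equal coupling constants, $\Lambda=F$ and $F_0=F{\rm e}^{-F}$. The breakdown at $F=1$ therefore occurs when
\begin{equation}\label{rule}
\int_0^{V_M}f_0(V)\,{\rm d}V=\frac{1}{\rm e}.
\end{equation}
This is the 1/e-rule. It is independent of the range of the interaction, of the dimension and of the barrier distribution.

For unequal couplings, put $u=|\gamma|\,[\,|\gamma|\,]/[\gamma^2]$. Setting $F=1$ gives
\begin{equation}\label{general}
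\int_0^{V_M}f_0(V)\,{\rm d}V=\frac{[\gamma^2{\rm e}^{-u}]}{[\gamma^2]}=\frac{[\,|\gamma|\,u\,{\rm e}^{-u}]}{[\,|\gamma|\,]}\le\frac{1}{\rm e}.
\end{equation}
Since $u{\rm e}^{-u}$ has its only maximum at $u=1$, equality holds only if $|\gamma|$ is the same for all centers.

A natural example is a dipole tensor of fixed norm, oriented uniformly in the five-dimensional space of shears. Its component $t=|\gamma|/\gamma_{\max}$ has the density $3(1-t^2)/2$, so that $u=15t/8$. The threshold of the scalar model is then
\begin{equation}
\frac{15}{2}\int_0^1t^2(1-t^2)\,{\rm e}^{-15t/8}\,{\rm d}t=0.332 .
\end{equation}
For these couplings, the number 1/3 is accurate to half a percent, although it is not universal.

The appearance of trees has precedents. Branching statistics of equilibrium jumps are known for a single coordinate, in the Burgers equation with L\'evy initial data (Bertoin 1998) and in the one-dimensional sticky gas (Giraud 2005). They also hold for interfaces in a Brownian force landscape (Le Doussal and Wiese 2012). What is added here is their combination with the barriers and with the actual density of symmetric wells, which fixes the modulus and its threshold.

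\section{The breakdown of the shear modulus}

For equal couplings, eq. (\ref{solution}) takes the form
\begin{equation}\label{lambert}
\left(1-\frac{G_V}{G}\right)\exp\left(\frac{G_V}{G}-1\right)=F_0(V),\qquad\frac{G_V}{G}=1+W(-F_0(V)),
\end{equation}
where $W$ is the principal branch of the Lambert function. This replaces eq. (\ref{mf}). The slow centers influence $G_V$ only through $f_0$, so the modulus at a given time is fixed by the actual density of the faster centers.

The barrier density with interaction, $f(V)=-G^{-1}{\rm d}G_V/{\rm d}V$, is
\begin{equation}\label{f}
f(V)=f_0(V)\,\frac{G}{G_V}\exp\left(1-\frac{G_V}{G}\right),
\end{equation}
where the mean-field theory assumes the enhancement factor $(G/G_V)^2$.

At small $F_0(V)$, the two results are close:
\begin{eqnarray}
1-G_V/G=F_0+F_0^2+\frac{3}{2}F_0^3+\dots\qquad&\mbox{(exact)},\nonumber\\
1-G_V/G=F_0+F_0^2+\frac{5}{3}F_0^3+\dots&\mbox{(mean field)}.
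\end{eqnarray}
For the fully relaxed modulus, eq. (\ref{golden}) shows that their common quadratic term is the least which any strong interaction can produce.

Near the Maxwell barrier they differ. Eq. (\ref{lambert}) gives $G_V/G\simeq[2(1-{\rm e}F_0(V))]^{1/2}$. If $f_0$ is continuous and positive at $V_M$, then
\begin{equation}
f(V)\simeq\left[\frac{{\rm e}\,f_0(V_M)}{2(V_M-V)}\right]^{1/2},
\end{equation}
instead of the mean-field singularity $(V_M-V)^{-2/3}$.

The singularity has a simple meaning. By eq. (\ref{series}), clusters of $k$ centers add $k^kF_0(V)^k/k!$ to $G/G_V$. A cluster has to wait for its highest barrier, so the large ones accumulate just below $V_M$. This supports the proposal that ordinary secondary relaxations can build up an $\alpha$-peak. The exact singularity is weaker than the mean-field one, however. It therefore does not explain the narrow peaks of the two molecular glass formers which the mean-field formula failed to fit (Buchenau 2003).

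\section{Conclusions}

The two mean-field schemes for interacting relaxation centers can be understood as referring to two different densities. In terms of the bare asymmetries, the relaxed modulus is exactly $G(1-F)$, for any elastic interaction and at any temperature. In terms of the actual asymmetries, the threshold tends to 1 for weak coupling and is at most 0.62 for strong coupling. For the strongly coupled scalar model, eq. (\ref{solution}) gives the modulus at every barrier height. There the interaction lowers the threshold by a factor of at least e. The factor is exactly e for equal couplings and 3.01 for the couplings of isotropic dipoles.

These results assume uncorrelated centers, with asymmetries which are flat on the scale of the interaction. The asymmetries change through the jumps of other centers, but the landscape is not renewed by the flow. The model therefore locates the loss of rigidity and does not describe the viscous flow beyond it.

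For the full elastic interaction, the sum rule is exact, but the threshold in $F_0$ has only been bounded. The dipole-gap argument (Baranovskii \etal 1980; Burin 1995) suggests that in large samples it continues to fall logarithmically with increasing coupling. Whether 1/e is an upper bound for every strong interaction is left open here.

\section*{References}
\begin{harvard}
\item[] Baranovskii S D, Shklovskii B I and Efros A L 1980 {\it Sov. Phys. JETP} {\bf 51} 199
\item[] Bertoin J 1998 {\it Commun. Math. Phys.} {\bf 193} 397
\item[] Buchenau U 2002 The breakdown of the shear modulus at the glass transition {\it preprint} cond-mat/0202036
\item[] Buchenau U 2003 {\it J. Phys.: Condens. Matter} {\bf 15} S955 (cond-mat/0209172)
\item[] Buchenau U 2004 On the energy landscape at the glass transition {\it preprint} cond-mat/0407241
\item[] Buchenau U 2018 {\it J. Chem. Phys.} {\bf 149} 044508
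\item[] Burin A L 1995 {\it J. Low Temp. Phys.} {\bf 100} 309
\item[] Efros A L and Shklovskii B I 1975 {\it J. Phys. C} {\bf 8} L49
\item[] Gilroy K S and Phillips W A 1981 {\it Phil. Mag. B} {\bf 43} 735
\item[] Giraud C 2005 {\it Stochastic Process. Appl.} {\bf 115} 1302
\item[] Last G and Penrose M 2018 {\it Lectures on the Poisson Process} (Cambridge: Cambridge University Press)
\item[] Le Doussal P and Wiese K J 2012 {\it Phys. Rev. E} {\bf 85} 061102
\item[] Pica Ciamarra M, Dyre J C, Lerner E and Wyart M 2026 Theories of the glass transition based on local excitations {\it preprint} arXiv:2603.05209
\item[] Pollak M and Pike G E 1972 {\it Phys. Rev. Lett.} {\bf 28} 1449
\item[] Postnikov A 2009 {\it Int. Math. Res. Not.} {\bf 2009} 1026
\item[] Rockafellar R T 1970 {\it Convex Analysis} (Princeton: Princeton University Press)
\item[] Schulz U, Villain J, Br\'ezin E and Orland H 1988 {\it J. Stat. Phys.} {\bf 51} 1
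\item[] Vysotsky V V 2008 {\it Ann. Appl. Probab.} {\bf 18} 1026
\item[] Wiener N 1939 {\it Duke Math. J.} {\bf 5} 1
\end{harvard}

\end{document}
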